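\documentclass{amsart}
\usepackage{a4wide,amssymb}

\def\Gr{{\sf Groups}}
\def\Ab{{\sf Ab}}
\def\gr{{\sf gr}}
\def\ab{{\sf ab}}
\def\Pol{{\sf Pol}}
\def\Pure{{\sf Pure}}
\def\W{{\sf W}}
\def\C{{\sf C}}
\def\A{{\sf A}}
\newcommand{\tp}{\otimes}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\fib}{{\sf fib}}
\newcommand{\cre}{{\sf cr}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\begin{document}

\title{Polynomial functors and one-connected Postnikov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A functor $T$ from free groups to groups can be applied degreewise to the loop
group of a pointed connected space $Y$. This produces a new space $BT(\Omega Y)$.
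Baues and Pirashvili \cite{BP} asked which homotopy types arise when $Y=S^2$ and
$T$ is quadratic. They showed that these are flat one-connected 3-types, and that
all flat types with, for example, finitely generated $\pi_2$ occur. Stably, they
obtained exactly the two stage types whose upper homotopy group is killed by $2$.

Here we treat polynomial functors of all degrees, all Postnikov stages and all
one-connected $Y$ at once. The answer is a condition on homotopy groups alone.
Call a functor $\Pi$ from free abelian groups of finite rank to abelian groups
\emph{pure of weight $k$} if $\Pi(0)=0$, the degree of $\Pi$ is at most $k$, and
$$N\cdot\big(\Pi(2)-2^k\big)=0$$
for some integer $N\neq0$. Here $\Pi(2)$ is the natural endomorphism induced by
multiplication by $2$. Let $\W$ be the $\infty$-category of finite wedges of
2-spheres. Its homotopy category is the category of free abelian groups of finite
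rank, and the functor $Y\mapsto BT(\Omega Y)$ on one-connected spaces is determined
by its restriction to $\W$. A functor $\Phi$ from $\W$ to pointed one-connected
spaces is \emph{pure} if $\pi_{k+1}\Phi$ is pure of weight $k$ for all $k\geq1$. Let
$\Pure_n$ be the homotopy category of pure functors with values in $n$-types, and
let $P_n$ denote the $n$-th Postnikov stage.

\

{\bf Main Theorem}. {\it Let $n\geq2$. For every polynomial functor $T$ from free
groups to groups the functor
$$e_n(T):Y\mapsto P_nBT(\Omega Y)$$
is pure. After inverting the morphisms which $e_n$ takes to isomorphisms, the
category of polynomial functors becomes equivalent, via $e_n$, to $\Pure_n$.}

\

Thus there is no restriction on the $k$-invariants of $\Phi$, and no finiteness
assumption is needed. We obtain the following answers to the realization
problems. Call a space \emph{realizable} if it is equivalent to $BT(\Omega S^2)$ for
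a polynomial functor $T$.

\begin{enumerate}
\item[i)] A connective spectrum with $\pi_i=0$ for $i>n$ is the $n$-th stage of the
stabilization of a polynomial functor iff $\pi_1,\dots,\pi_n$ have finite
exponent. This is again part of an equivalence of categories (Theorem
\ref{stable}).

\item[ii)] A one-connected $n$-type is realizable iff it is the value at $\Z$ of a
pure functor on free abelian groups (Theorem \ref{spaces}). Away from an explicit
finite set of primes, depending only on $n$, this amounts to the existence of a
single self-map (Theorem \ref{selfmap}).

\item[iii)] A rational one-connected $n$-type is realizable iff it is coformal
(Corollary \ref{coformal}). Every one-connected 3-type is realizable, flat or
not, but some 4-types are not (Corollary \ref{low}).
\end{enumerate}

We do not prescribe the degree of the realizing functor. So these results do not
decide the conjecture of \cite{BP}, which concerns degree two.

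The proof has two steps. The first extends a pure functor from wedges of 2-spheres
to wedges of circles. It uses the join construction of Goodwillie \cite{Go}.
Extension theorems of this kind for excisive functors are due to Brantner and
Mathew \cite{BM} and to Arone \cite{Ar}. What we add is that purity makes the
extension connected, with higher homotopy groups of finite exponent. The second
step removes these higher homotopy groups at the cost of enlarging the fundamental
group, in the spirit of Kan and Thurston \cite{KT}, but without leaving polynomial
functors. It uses the comparison of Ext groups proved in \cite{Dj,DPV}, which
continues \cite{Pi}.

The degree bound in the definition of purity goes back to Dold and Puppe
\cite{DP}. For $\Phi(Y)=P_nY$ the existence of $T$ is a consequence of the
connectivity theorem of Curtis \cite{Cu}. The values of arbitrary excisive
functors, which need not come from functors to discrete groups, are studied in
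\cite{Bi}.

\section{On certain polynomial functors}

\subsection{Cross-effects}
Let $\gr$ and $\ab$ be the categories of free groups and of free abelian groups of
finite rank. We let $\C$ be either of them and write $\vee$ for its coproduct.
Functors on $\C$ are assumed to preserve the zero object. They are extended to
infinite rank by filtered colimits. For $T:\C\to\Gr$ the cross-effect
$\cre_mT(G_1,\dots,G_m)$ is the intersection of the kernels of the $m$ maps on
$T(G_1\vee\dots\vee G_m)$ obtained by killing one summand. The functor $T$ is
\emph{polynomial of degree $\leq d$} if $\cre_{d+1}T$ is trivial. We let $\Pol$ be
the category of polynomial functors $\gr\to\Gr$.

Cross-effects are iterated kernels of split epimorphisms, so they are exact. Hence
functors of degree $\leq d$ are closed under subfunctors, quotients and extensions.
Such a functor is trivial if it is trivial in rank $d$. A functor with abelian
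values has \emph{finite exponent} if one nonzero integer kills all its values.

\begin{Le}\label{layers}
A functor $T:\C\to\Gr$ of degree $\leq d$ has a central series with factors
$M_1,\dots,M_d$, where $M_j$ is a quotient of $G\mapsto G_{ab}^{\tp j}\tp B_j$ for an
abelian group $B_j$. In particular the values of $T$ are nilpotent, and the functors
$H_b(T(-);\F_p)$, $b>0$, are polynomial.
\end{Le}

{\it Proof}. The functor $\cre_dT$ takes coproducts to products in each variable.
So it is abelian, and $\cre_dT(G,\dots,G)\cong G_{ab}^{\tp d}\tp B_d$. Let $M_d(G)$ be
its image in $T(G)$ under the folding map. In $T(G\vee G^{\vee d})$ the commutator
of an element of $T(G)$ with an element of $\cre_dT(G,\dots,G)$ lies in
$\cre_{d+1}T$. Thus $M_d$ is central. Since $\cre_dT(G_1,\dots,G_d)\subset
M_d(G_1\vee\dots\vee G_d)$, the quotient $T/M_d$ has degree $\leq d-1$, and we use
induction. By the K\"unneth theorem $H_b(-;\F_p)$ is polynomial on abelian groups.
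The last assertion now follows from the Hochschild--Serre spectral sequence.

\subsection{Pure functors}

\begin{Le}\label{weights}
Let $\Pi:\ab\to\Ab$ have degree $\leq k$.

{\rm a)} One has $\prod_{j=1}^k(\Pi(2)-2^j)=0$.

{\rm b)} If $N(\Pi(2)-2^k)^e=0$ for some $N,e\geq1$, then $\Pi$ is pure of weight $k$.

{\rm c)} If $\Pi$ is pure of weight $k$, then a nonzero multiple of its identity
factors through a functor $A\mapsto A^{\tp k}\tp B$.
\end{Le}

{\it Proof}. One has $\Pi(m)=\sum_{i=1}^k\binom mi\delta_i$, where $\delta_i$ is the
$i$-th finite difference of $m\mapsto\Pi(m)$ at $0$. Hence the subring $O$ of $\Z^k$
spanned by the vectors $[m]=(m,m^2,\dots,m^k)$ acts on $\Pi$, with $[m]$ acting as
$\Pi(m)$. This gives a). The ring $O$ has finite index in $\Z^k$, and only the last
coordinate of $[2]-2^k$ vanishes. So under the assumption of b), every element of
$O$ with last coordinate zero has a nonzero multiple which acts trivially. Applied
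to $[2]-2^k$ this gives b). Applied to $\delta_k-k!$ it gives c), because $\delta_k$
is the composite $\Pi(A)\to\cre_k\Pi(A,\dots,A)\to\Pi(A)$ induced by the diagonal
and the folding map.

\subsection{Extension groups}
For a commutative ring $R$ we write $\Ext^*$ for Ext groups in the category of all
functors from $\C$ to $R$-modules, and $\Ext^*_{\leq D}$ for those in the
subcategory of functors of degree $\leq D$. We use the following known result.

\begin{The}\label{ext}
If $H$ and $M$ have degree $\leq d\leq D$, then $\Ext^a_{\leq D}(H,M)\to\Ext^a(H,M)$
is an isomorphism for $a\leq D-d+1$.
\end{The}

For $\ab$ see \cite[\S1]{Dj}. For $\gr$ the map is an isomorphism for all $a$; see
\cite[Th\'eor\`eme 1]{DPV}, and \S3 of that paper for general $R$.

\subsection{Negligible functors}
Fix $n\geq2$. For $G\in\C$ let $\Sigma G$ be the simplicial suspension of $G$, which
is $G^{\vee m}$ in dimension $m$. For $\C=\gr$ it is a model of $\Omega\Sigma BG$. For
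$\C=\ab$ it is the standard model of $K(G,1)$.

\begin{De}
A polynomial functor $C:\gr\to\Ab$ of finite exponent is \emph{negligible} if
$\pi_iC(\Sigma G)=0$ for all $G$ and all $i\leq n$. A polynomial functor
$C:\ab\to\Ab$ of finite exponent is \emph{negligible} if $\pi_iC(\Sigma\Z)=0$ for
all $i$.
\end{De}

\begin{Le}\label{embed}
Every polynomial functor $M$ from $\C$ to $\F_p$-vector spaces embeds in a
negligible functor with values in $\F_p$-vector spaces.
\end{Le}

{\it Proof}. Let $\C=\gr$. We use the Frobenius embedding, familiar from generic
representation theory \cite{Ku}. If $q>n$ is a power of $p$, then $x\mapsto x^q$
embeds $M$ in $Sym^qM$. The simplicial vector space $M(\Sigma G)$ is connected. By
d\'ecalage \cite[I.4.3.2]{Il} its $q$-th symmetric power has no homotopy below
dimension $q$.

Let $\C=\ab$, and let $p^s$ exceed the degree of $M$, with $s\geq1$. For parallel
morphisms $f,g$ the polynomial function $t\mapsto M(f+tg)$ has period $p^s$. So we
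may regard $M$ as a functor on free $\Z/p^s$-modules. Let $W$ be the group scheme
over $\Z/p^s$ of Witt vectors of length $s$. Its coordinate ring
$$\mathcal O(W)=\Z/p^s[x_0,\dots,x_{s-1}],\qquad \deg x_i=p^i,$$
is a connected graded Hopf algebra. Let $V(A)$ be the part of degree $p^s$ in the
coordinate ring of $\Hom(A,W)$. This is a covariant polynomial functor of
$A\in\ab$ with values in free $\Z/p^s$-modules of finite rank. The function
$$w=x_0^{p^s}+px_1^{p^{s-1}}+\dots+p^{s-1}x_{s-1}^p$$
on $W$ is additive, being the $s$-th ghost component modulo $p^s$. Composing $w$
with evaluation at $a\in A$ gives a natural homomorphism $A/p^s\to V(A)$. For each
$A$ it is split injective, as the coefficients of the monomials $x_0^{p^s}$ show.
Thus $M$ embeds in $M\circ V$.

The coordinate ring of $\Hom(\Sigma\Z,W)$ is the bar construction of the augmented
algebra $\mathcal O(W)$. Its homotopy is an exterior algebra on generators of
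internal degrees $1,p,\dots,p^{s-1}$. The sum of these numbers is less than $p^s$.
So $V(\Sigma\Z)$ is acyclic and degreewise free, hence simplicially contractible.
Therefore $M(V(\Sigma\Z))$ is contractible too.

\section{Central extensions of nilpotent groups}

In this section homology has coefficients in $\F_p$. A \emph{$p$-cover of length
$m$} is a composite of $m$ central extensions whose kernels are $\F_p$-vector
spaces. A homomorphism is \emph{$2$-null} if it is zero on $H_2$. Since
$H^2(G;V)=\Hom(H_2G,V)$ for an $\F_p$-vector space $V$, we have the following
lifting property:

\begin{itemize}
\item[$(*)$] a composite of $m$ homomorphisms which are $2$-null lifts to every
$p$-cover of length $m$ of its target.
\end{itemize}

If $G=F/R$ with $F$ free, put $R_0=R$ and $R_{i+1}=R_i^p[R_i,F]$. The maps
$F/R_{i+1}\to F/R_i$ are $p$-covers, and they are $2$-null by the Hopf formula.

\begin{Le}\label{kill}
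Let $G$ be any nilpotent group and let $j\geq2$. Then some $p$-cover of $G$ is zero
on $H_j$. Hence there is an $m$ such that every composite of $m$ homomorphisms
which are $2$-null, ending in $G$, is zero on $H_j$.
\end{Le}

{\it Proof}. The second assertion follows from the first by $(*)$. Let $c=c(G)$ be
the least integer such that the term $\gamma_{c+1}G$ of the lower central series is
killed by a power of $p$. It does not change under $p$-covers. We use induction on
$c$, for all $j$ simultaneously.

Let $c=0$. Then $G$ is a quotient of $F/\lambda_sF$ for some $s$, where $F$ is free
and $\lambda_s$ is the lower $p$-central series. The groups $F/\lambda_tF$, $t\geq s$,
are $p$-covers of $G$. So it suffices to find $t$ such that
$H_j(F/\lambda_tF)\to H_j(F/\lambda_sF)$ vanishes for all free groups $F$. The
functor $F/\lambda_sF$ is polynomial, being a quotient of $F/\gamma_sF$. By Lemma
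\ref{layers} the target of our map is polynomial in $F$, so we need only consider
one finite rank. There the groups are finite, and $t$ exists because free pro-$p$
groups have cohomological dimension at most one \cite{Se}.

Let $c>0$. The group $\gamma_{c+1}G$ has a $G$-central series, of length $l$ say,
whose factors are $\F_p$-vector spaces. An inner automorphism which is trivial
modulo one term of this series has a $p$-th power which is trivial modulo the next
term. Hence the elements $x^{p^l}$, $x\in\gamma_cG$, generate a central subgroup
$Z$. The quotient $Q=G/Z$ has $c(Q)<c$. Write $Q=F/R$ and put
$$Q_i=F/R_i,\qquad G_i=G\times_QQ_i,\qquad P=G\times_QF\cong F\times Z.$$
We work in the abelian category of towers of vector spaces modulo pro-zero towers.
The induction hypothesis, applied to the groups $Q_i$, shows that $\{H_aQ_i\}$ is
pro-zero for $a\geq2$. Also $H_1F\cong H_1Q_i$ for $i\geq1$. So $F\to\{Q_i\}$ is a
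pro-isomorphism on homology. By the Hochschild--Serre spectral sequence, so is
$P\to\{G_i\}$.

Consider the component $\Delta:H_j\to H_2\tp H_{j-2}$ of the comultiplication. It is
injective for $P$. Indeed, we may assume that $F$ and $Z$ are finitely generated.
Then $H^*P$ is generated in degrees $1$ and $2$, and every monomial of degree
$j\geq2$ has a factor of degree $2$. It follows that the kernels of $\Delta$ on the
groups $H_jG_i$ form a pro-zero tower. Choose $i$ such that this kernel maps to
zero in $H_jG$, and choose a $2$-null $p$-cover $\tilde G\to G_i$. The image of
$H_j\tilde G$ in $H_jG_i$ lies in the kernel of $\Delta$. Thus $\tilde G\to G$ is the
required cover.

\section{Homotopy functors}

\subsection{Prolongation}
Functors to pointed spaces or to the derived category $D(\Z)$, and their limits,
colimits and fibres, are understood in the $\infty$-categorical sense. We write $K$
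for the Eilenberg--Mac Lane functor from $D(\Z)$ to pointed spaces, so that
$K(M[j])=K(M,j)$. It preserves limits, and sifted colimits of connective objects.
We often use that sifted colimits preserve fibre sequences of pointed spaces with
connected base \cite[5.5.6.17]{HA}.

Let $\A$ be the $\infty$-category of simplicial groups if $\C=\gr$, and of simplicial
abelian groups if $\C=\ab$. Let $\A'\subset\A$ consist of the connected objects, and
let $\C'\subset\A'$ be the full subcategory on the objects $\Sigma G$, $G\in\C$. For
$\C=\gr$ the classifying space identifies $\A'$ with pointed one-connected spaces
and $\C'$ with $\W$. For $\C=\ab$ one has $\C'\simeq\ab$. In both cases $\pi_1$
identifies the homotopy category of $\C'$ with $\ab$. So the definition of a pure
functor given in the introduction makes sense on $\C'$.

The categories $\A$ and $\A'$ are freely generated under sifted colimits by $\C$ and
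$\C'$, because $\Z$ and $\Sigma\Z$ are compact projective generators
\cite[5.5.8]{HTT}. Thus a functor $\Psi$ on $\C$, resp.\ $\C'$, has a unique
prolongation $L\Psi$ to $\A$, resp.\ $\A'$, which preserves sifted colimits. For
$T:\C\to\Gr$ the functor $LBT$ is computed by applying $T$ degreewise to a free
model and taking the classifying space.

\subsection{Homotopy groups of a polynomial functor}

\begin{Pro}\label{necessary}
Let $T\in\Pol$ have degree $\leq d$.

{\rm a)} The functor $\Phi_T:Y\mapsto BT(\Omega Y)$ on $\W$ is pure and takes values
in $(d+1)$-types.

{\rm b)} The functor $A\mapsto BT(\Omega\Sigma K(A,1))$ on $\ab$ is pure.
\end{Pro}

{\it Proof}. For any functor $\Theta:\C\to\Gr$ the simplicial group
$\Theta(\Sigma G)$ is connected, and $\pi_k\Theta(\Sigma G)$ has degree $\leq k$ in
$G$. Indeed, its $(k+1)$-st cross-effect is $\pi_k$ of
$\cre_{k+1}\Theta(\Sigma G_0,\dots,\Sigma G_k)$. This is the diagonal of a
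$(k+1)$-fold simplicial group which is trivial whenever one of the indices is zero.
By Quillen's spectral sequence \cite{Qu} it is $k$-connected. We apply this to
$\Theta=T$ in a). In b) we take $\Theta(A)=T\langle A\rangle$, where
$\langle A\rangle$ is the free group on the pointed set $A$, and use Milnor's model
of $\Omega\Sigma$.

In both cases $T$ is applied to a free simplicial group, with abelianization $V$
say. In a) the only homotopy group of $V$ is $\pi_1V=H_2Y$. In b) one has
$\pi_iV=\Lambda^iA$, $i\geq1$. So $\pi_iV$ is free, and the endomorphism $\psi$
induced by $2$ acts on it as $2^i$. By the K\"unneth theorem $\psi$ acts as $2^k$ on
$\pi_k(V^{\tp j}\tp B)$. The factor $M_j$ of Lemma \ref{layers} is pure of weight $j$.
By Lemma \ref{weights} c) a nonzero multiple of $\psi-2^k$, depending only on $M_j$,
kills $\pi_kM_j(V)$. The long exact homotopy sequences and Lemma \ref{weights} b)
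now give purity.

Finally, in a) the normalized chain complex of $M_j(V)$ is given in dimension $m$
by $\cre_mM_j$. It vanishes for $m>j$.

\subsection{Desuspension of pure functors}

\begin{De}
A morphism of functors from $\C$ to pointed spaces is \emph{admissible} if it is a
finite composite of morphisms of the form
\begin{equation}\label{step}
\fib\big(\Psi\to K(M,j)\big)\to\Psi,\qquad j\geq2,
\end{equation}
where $M:\C\to\Ab$ is polynomial, and has finite exponent if $j\geq3$. It is
\emph{negligible} if all the functors $M$ can be taken negligible. A functor $\Psi$ is
\emph{admissible} if $\Psi\to *$ is.
\end{De}

Both classes of morphisms are closed under composition and pullback. By Lemma
\ref{layers}, $BT$ is admissible for polynomial $T$.

For $Y\in\A$ and a finite set $U$ let $Y*U$ be the union of $|U|$ cones on $Y$ along
their bases. Thus $Y*\emptyset=Y$. If $U\neq\emptyset$, then $Y*U$ is a coproduct of
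$|U|-1$ copies of $\Sigma Y$ and lies in $\A'$. For a functor $\Phi$ on $\C'$ we
define a functor on $\A$ by
$$J_d\Phi(Y)=\lim_{\emptyset\neq U\subset\{0,\dots,d\}}L\Phi(Y*U).$$
On $\A'$ there is a natural map $L\Phi\to J_d\Phi$. The next lemma is well known
(compare \cite{Ar,BM}).

\begin{Le}\label{cube}
Let $M$ be a functor of degree $\leq d$ from $\C$, resp.\ $\C'$, to $\Ab\subset D(\Z)$.
Then for $Y$ in $\A$, resp.\ $\A'$, the natural map
$$LM(Y)\to\lim_{\emptyset\neq U\subset\{0,\dots,d\}}LM(Y*U)$$
is an equivalence.
\end{Le}

{\it Proof}. The cube $U\mapsto Y*U$ is the realization of a simplicial cube which in
dimension $m$ is $U\mapsto Y\vee\bigvee_{u\in U}Y^{\vee m}$. For $Y$ in $\C$ or $\C'$
the total cofibre of $M$ on this cube is a sum of cross-effects of orders $d+1$ and
$d+2$, so it vanishes. By sifted colimits it vanishes for all $Y$. Hence the cube
$LM(Y*U)$ is cocartesian, and therefore cartesian.

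\begin{Pro}\label{desusp}
Let $\Phi$ be a pure functor on $\C'$ with values in $(d+1)$-types.

{\rm a)} The morphisms $J_dP_{k+1}\Phi\to J_dP_k\Phi$, restricted to $\C$, are
admissible. In particular $J_d\Phi|_\C$ is admissible.

{\rm b)} The functor $J_d\Phi$ preserves sifted colimits, and $L\Phi\to J_d\Phi$ is an
equivalence on $\A'$. Thus the prolongation of $J_d\Phi|_\C$ restricts to $\Phi$ on
$\C'$.

{\rm c)} If $T\in\Pol$ has degree $\leq d$, then the natural map
$BT\to J_d\Phi_T|_\gr$ is an equivalence.
\end{Pro}

{\it Proof}. Let $1\leq k\leq d$, and put $\Pi=\pi_{k+1}\Phi$ and $E=J_d\Pi:\A\to D(\Z)$.
Since $\Phi$ is pointed and one-connected, it has natural $k$-invariants
$P_k\Phi\to K(\Pi,k+2)$. Both $L$ and limits preserve the resulting fibre sequences.
So we have fibre sequences
\begin{equation}\label{tower}
J_dP_{k+1}\Phi\to J_dP_k\Phi\to K(E[k+2]).
\end{equation}
The functor $E$ preserves sifted colimits, because finite limits in $D(\Z)$ commute
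with them. Form the limit of $L\Pi((Y*U)*U')\simeq L\Pi((Y*U')*U)$ over nonempty
$U\subset\{0,\dots,d\}$ and $U'\subset\{0,\dots,k\}$ in both orders. Lemma \ref{cube}
gives $E\simeq J_k\Pi$. This is a limit of connective objects over a poset of
dimension $k$. Hence $E$ has no homology below degree $-k$, and the base of
(\ref{tower}) is one-connected. Now b) follows by induction from (\ref{tower}) and
Lemma \ref{cube}.

On $\C$ the functor $E$ is a finite limit of the polynomial functors
$G\mapsto\Pi(G_{ab}^{|U|-1})$. So its homology is polynomial and lies in degrees from
$-k$ to $0$. By Lemma \ref{weights} c), an integer $N\neq0$, regarded as an
endomorphism of $\Pi$, factors through $A\mapsto A^{\tp k}\tp B$. The latter functor
on $\C'$ is the restriction of $LM[-k]$, where $M(G)=G_{ab}^{\tp k}\tp B$. By Lemma
\ref{cube}, the endomorphism $N$ of $E|_\C$ therefore factors through $M[-k]$. So $N$
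kills the homology of $E[k+2]|_\C$ in degrees $\geq3$. Refining (\ref{tower}) by the
Postnikov filtration of $E$ we obtain a).

For c), note that $LBT$ is an iterated fibre of maps to the functors $K(LM_j[2])$,
with $M_j$ as in Lemma \ref{layers}, and apply Lemma \ref{cube}.

\subsection{From admissible functors to polynomial functors}
For a functor $\Psi$ on $\C$ let $H^j(\Psi;M)$ be the group of homotopy classes of
natural pointed maps $\Psi\to K(M,j)$. If $M$ takes values in $\F_p$-vector spaces and
$H_bT=H_b(T(-);\F_p)$, there is a spectral sequence
\begin{equation}\label{ss}
E_2^{a,b}=\Ext^a(H_bT,M)\Longrightarrow H^{a+b}(BT;M),\qquad a\geq0,\ b\geq1,
\end{equation}
with edge map $H^j(BT;M)\to\Hom(H_jT,M)$.

\begin{Le}\label{efface}
Let $T:\C\to\Gr$ be polynomial, let $M$ be a polynomial functor to $\F_p$-vector
spaces, and let $j\geq2$. There is an embedding of $M$ in a negligible functor $C$ to
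$\F_p$-vector spaces with the following properties.

{\rm a)} The kernel of the edge map on $H^j(BT;M)$ maps to zero in $H^j(BT;C)$.

{\rm b)} Every composite $H_2T\to M\to C$ comes from a class in $H^2(BT;C)$.
\end{Le}

{\it Proof}. The functors $H_bT$ are polynomial. Embed $M$ in an injective object of
the category of functors of degree $\leq D$ to $\F_p$-vector spaces, with $D$ large.
By Theorem \ref{ext} this embedding is zero on $E_2^{a,b}$ for $1\leq a,b\leq j$. In
particular it kills $\Ext^2(H_1T,M)$, which contains the only obstruction in b). It
also raises the filtration in (\ref{ss}) of every class in $H^j$ of positive
filtration. Repeating the construction $j$ times we obtain a). Finally we apply
Lemma \ref{embed}.

\begin{Pro}\label{strict}
For every admissible functor $\Psi$ on $\C$ there are a polynomial functor
$T:\C\to\Gr$ and a negligible morphism $BT\to\Psi$.
\end{Pro}

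{\it Proof}. Negligible morphisms are closed under pullback and composition. By
induction on the number of steps (\ref{step}) we may therefore assume that
$\Psi=\fib(\kappa)$, where $\kappa:BT\to K(M,j)$ and $T$ is polynomial. We use
induction on $j$, for all $T$ and $M$ simultaneously.

If $j=2$, then $\Psi=BT'$, where $T'$ is a central extension of $T$ by $M$. Hence $T'$
is polynomial.

Let $j\geq3$, so that $M$ has finite exponent. For $M'\subset M$ the functor $\Psi$ is
the fibre of a map from $\fib(BT\to K(M/M',j))$ to $K(M',j)$. Using pullbacks once
more, we may assume that $M$ is killed by a prime $p$.

We construct polynomial functors $T=T_0\leftarrow T_1\leftarrow\cdots$. By Lemma
\ref{efface} b) there are a negligible functor $C_i$ and a class in $H^2(BT_i;C_i)$
which induces an embedding $H_2T_i\to C_i$. Let $BT_{i+1}$ be its fibre. The class
vanishes on $BT_{i+1}$, so all the homomorphisms $T_{i+1}(G)\to T_i(G)$ are $2$-null.
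Let the rank of $G\in\C$ be the degree of $H_jT$, and apply Lemma \ref{kill} to the
nilpotent group $T(G)$. For some $m$ the image of $H_jT_m\to H_jT$ vanishes at $G$,
and hence everywhere. The morphism $BT_m\to BT$ is negligible. Replacing $T$ by $T_m$
we may thus assume that $\kappa$ is in the kernel of the edge map.

By Lemma \ref{efface} a) the class $\kappa$ dies under an embedding $M\subset C$ with
$C$ negligible. So it lifts to $\kappa':BT\to K(C/M,j-1)$. The fibre of
$K(C/M,j-1)\to K(M,j)$ is $K(C,j-1)$, and we obtain a fibre sequence
$$\fib(\kappa')\to\fib(\kappa)\to K(C,j-1).$$
The first map is negligible, and the induction hypothesis applies to $\fib(\kappa')$.

\section{Realization via polynomial functors}

\subsection{Realization of pure functors}
In this subsection $\C=\gr$. For admissible $\Psi$ put $e_n(\Psi)=P_nL\Psi|_\W$, so that
$e_n(BT)=e_n(T)$. An \emph{$n$-equivalence} is a morphism which $e_n$ takes to an
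equivalence. Negligible morphisms are $n$-equivalences, since after prolongation
their fibres over $\W$ are $n$-connected. Note that morphisms $BT\to BT'$ are the
same as natural homomorphisms $T\to T'$. Let $\Pol_n$ be the localization of $\Pol$ at
the $n$-equivalences. We can now prove the Main Theorem.

\begin{The}\label{main}
For $n\geq2$ the functor $e_n:\Pol_n\to\Pure_n$ is an equivalence of categories.
\end{The}

{\it Proof}. The functor is well defined by Proposition \ref{necessary}. It is
essentially surjective by Propositions \ref{desusp} and \ref{strict}.

Let $T,T'\in\Pol$, let $d$ be at least $n$ and the degrees of both functors, and put
$\Psi=J_de_n(T')|_\gr$. By Proposition \ref{desusp} the morphism
$$\rho:BT'\simeq J_d\Phi_{T'}|_\gr\to\Psi$$
is admissible, and its prolongation restricts on $\W$ to $\Phi_{T'}\to P_n\Phi_{T'}$.
The fibres of this map are $n$-connected. So every pullback of $\rho$ to an admissible
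functor is an admissible $n$-equivalence. A morphism $\alpha:e_n(T)\to e_n(T')$ gives
a homotopy class
$$\hat\alpha:BT\to J_de_n(T)|_\gr\to\Psi,$$
and $e_n(\hat\alpha)=\alpha$ by Proposition \ref{desusp} b). If $\alpha=e_n(f)$, then
$\hat\alpha\simeq\rho\circ Bf$ by naturality.

Pull back $\rho$ along $\hat\alpha$ and apply Proposition \ref{strict} to the result. We
obtain an $n$-equivalence $s:T_1\to T$ and a morphism $g:T_1\to T'$ with
$\alpha=e_n(g)e_n(s)^{-1}$. Thus $e_n$ is full.

Next let $f,g:T\to T'$ satisfy $e_n(f)=e_n(g)$ in $\Pure_n$. We claim that $f=g$ in
$\Pol_n$. A homotopy $\rho\circ Bf\simeq\rho\circ Bg$ defines a morphism
$$BT\to P:=BT'\times_\Psi BT'.$$
The functor $P$ is admissible. Choose a negligible morphism $BS\to P$, with
$S\in\Pol$. The two projections give $n$-equivalences $p_0,p_1:S\to T'$. Any morphism
$BT''\to P$ with $T''\in\Pol$ lifts to $BS$ after precomposition with an
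$n$-equivalence in $\Pol$: pull back $BS\to P$ and apply Proposition \ref{strict}. For
the diagonal $BT'\to P$ this gives a morphism $i$ such that $p_0i=p_1i$ is an
$n$-equivalence. Then $i$ is an $n$-equivalence, and $p_0=p_1$ in $\Pol_n$. For
$BT\to P$ it gives a morphism $h$ and an $n$-equivalence $t$ with $p_0h=ft$ and
$p_1h=gt$. This proves the claim.

The last two paragraphs show that any composite $t^{-1}f$ in $\Pol_n$ can be
rewritten as $gs^{-1}$. So every morphism of $\Pol_n$ has the form $gs^{-1}$, and two
parallel morphisms can be written with the same $s$. By the claim, $e_n$ is faithful.

\subsection{Realization of stable $n$-types}
For a functor $\Phi$ from $\W$ to one-connected spaces, the spaces $L\Phi(S^m)$,
$m\geq2$, form a connective spectrum $\partial\Phi$. For $T\in\Pol$ we put
$\partial T=\partial\Phi_T$. Its $m$-th space is $BT(\Omega S^m)$. Let ${\sf Sp}_n$ be
the homotopy category of spectra $E$ such that $\pi_iE=0$ unless $0\leq i\leq n$, and
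$\pi_1E,\dots,\pi_nE$ have finite exponent.

\begin{The}\label{stable}
Let $n\geq0$. The functor $T\mapsto P_n\partial T$ takes values in ${\sf Sp}_n$. It
identifies ${\sf Sp}_n$ with the localization of $\Pol$ at the morphisms which induce
isomorphisms on $\pi_i\partial T$, $i\leq n$.
\end{The}

{\it Proof}. The abelianization $V$ of $\Omega S^m$ is a $K(\Z,m-1)$. So $V^{\tp j}\tp B$
has homotopy only in dimension $j(m-1)$. By Lemmas \ref{layers} and \ref{weights} c),
there is an integer $N\neq0$, independent of $m$, which kills
$\pi_{m-1+i}T(\Omega S^m)$ for $0<i<m-1$. This proves the first assertion.

Suppose that $\Phi\to\Phi'$ is $c$-connected on $\W$. Then $L\Phi\to L\Phi'$ is
$(c+m-2)$-connected on finite wedges of $m$-spheres. This follows by induction on $m$,
since $\Sigma Y$ is the realization of $[l]\mapsto Y^{\vee l}$, which is a point in
dimension zero. Hence $P_n\partial T\simeq P_n\partial e_{n+2}(T)$. By Theorem
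\ref{main} we get a functor $P_n\partial:\Pure_{n+2}\to{\sf Sp}_n$, and it remains to
show that it is a localization.

For $E\in{\sf Sp}_n$ put $\ell(E)(Y)=\Omega^\infty(E\wedge Y)$. On $\W$ one has
$\pi_{k+1}\ell(E)=H_2(-)\tp\pi_{k-1}E$. This functor is additive, and has finite
exponent for $k\geq2$. So $\ell(E)\in\Pure_{n+2}$, and clearly
$P_n\partial\ell(E)\simeq E$. The linearization map \cite{Go}
$$\Phi(Y)\to\mathop{\rm colim}_m\Omega^mL\Phi(\Sigma^mY)\simeq
\Omega^\infty(\partial\Phi\wedge Y)$$
gives a natural morphism $\Phi\to\ell(P_n\partial\Phi)$, which $P_n\partial$ takes to an
isomorphism. Thus $\ell$ is inverse to $P_n\partial$ after localization.

\subsection{Realization of one-connected $n$-types}
For single spaces the passage to a Postnikov stage is unnecessary. This is the
reason for having treated $\C=\ab$ as well.

\begin{The}\label{spaces}
For a one-connected $n$-type $X$ the following are equivalent.

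{\rm i)} $X\simeq BT(\Omega S^2)$ for some $T\in\Pol$.

{\rm ii)} $X\simeq P_nBT(\Omega S^2)$ for some $T\in\Pol$.

{\rm iii)} $X\simeq\Phi(\Z)$ for some pure functor $\Phi$ on $\ab$.
\end{The}

{\it Proof}. Clearly i) implies ii). Since $\Sigma K(\Z,1)\simeq S^2$, Proposition
\ref{necessary} b) shows that ii) implies iii). Assume iii) and replace $\Phi$ by
$P_n\Phi$. Apply Propositions \ref{desusp} and \ref{strict} with $\C=\ab$. In this case
a negligible morphism prolongs to an equivalence at $\Sigma\Z$. So we get a polynomial
functor $T:\ab\to\Gr$ with $BT(\Sigma\Z)\simeq X$. The abelianization of Milnor's model
of $\Omega S^2$ is the simplicial abelian group $\Sigma\Z$. Hence $G\mapsto T(G_{ab})$
realizes $X$.

\

At large primes condition iii) can be tested on one self-map. Put
$$N_n=(2n+1)!\prod_{j=1}^n(2^j-1).$$

\begin{The}\label{selfmap}
Let $X$ be a one-connected $n$-type. If $X$ is realizable, then it has a self-map
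$\psi$ such that, on $\pi_{k+1}X$ and for all $k\geq1$,
$$(\psi-2)(\psi-2^2)\cdots(\psi-2^k)=0$$
and the image of $\psi-2^k$ has finite exponent. The converse holds if the homotopy
groups of $X$ are modules over $R=\Z[1/N_n]$.
\end{The}

{\it Proof}. For necessity take $\psi=\Phi(2)$ and use Lemma \ref{weights} a).

Conversely, the numbers $2^i-2^w$, $1\leq w<i\leq n+1$, are units in $R$. So
$\pi_{k+1}X=\bigoplus_{w=1}^kB_{k,w}$, where $\psi$ acts on $B_{k,w}$ as $2^w$, and
$B_{k,w}$ has finite exponent for $w<k$. The functor
$$\Pi_k(A)=\bigoplus_wSym^w(A)\tp B_{k,w}$$
is pure of weight $k$. Regard the monoid $\N$ as a category with one object and
generator $\theta$. Then $(X,\psi)$ is a functor on $\N$. We show by induction on
$k\leq n$ that $(P_kX,\psi)$ is the restriction, along
$$\N\to\ab\times\N,\qquad\theta\mapsto(2:\Z\to\Z,\ \theta),$$
of a functor $\Phi$ to one-connected $k$-types with homotopy groups
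$\Pi_1,\dots,\Pi_{k-1}$, on which $\theta$ acts trivially. For $k=n$ Theorem
\ref{spaces} then finishes the proof. Given $\Phi$, with $k<n$, it suffices to extend
the next $k$-invariant from $\N$ to $\ab\times\N$. We treat one summand $B=B_{k,w}$ at a
time.

By the K\"unneth theorem $H_b(K(-,i+1);R)$ has degree $\leq b/(i+1)$. The Serre
spectral sequence then shows that $H_b(\Phi;R)$ has degree $\leq b$ on $\ab$. By Lemma
\ref{weights} a), for $j\leq n+1$ the group $\tilde H^j(\Phi(\Z);B)$ is the sum of the
eigenspaces of $\sigma=\Phi(2)^*$ with eigenvalues $2,\dots,2^{n+1}$. We claim that
evaluation at $\Z$,
\begin{equation}\label{eval}
H^j(\Phi|_\ab;Sym^w\tp B)\to\tilde H^j(\Phi(\Z);B),\qquad j\leq n+1,
\end{equation}
is an isomorphism onto the eigenspace for $2^w$. Filter the chain complex of $\Phi$ by
its homology functors $H$. The claim reduces to the corresponding statement for
$$\Ext^a(H,Sym^w\tp B)\to\Ext^a_R(H(\Z),B),\qquad a\leq n+1,\quad\deg H\leq n+1.$$
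By Theorem \ref{ext} the source can be computed among functors of degree $\leq2n+1$.
Since $(2n+1)!$ is invertible, this category is the product of the categories of
modules $V$ over the group rings $R[\mathfrak S_i]$, $i\leq2n+1$. Here $V$ corresponds
to $A\mapsto(A^{\tp i}\tp V)_{\mathfrak S_i}$. The value of this functor at $\Z$ is
$V_{\mathfrak S_i}$, with eigenvalue $2^i$. So the claim follows from
$\Ext^a_{R[\mathfrak S_w]}(V,B)=\Ext^a_R(V_{\mathfrak S_w},B)$.

Cohomology over $\ab\times\N$ is computed by the fibre of $\theta^*-1$ on the cochains
for the source of (\ref{eval}). Cohomology over $\N$ is computed by the fibre of
$\psi^*-2^w=\sigma\theta^*-2^w$ on the cochains for the target. Restriction gives a map
between the two long exact sequences. Its components are (\ref{eval}) and $2^w$ times
(\ref{eval}). Since $\theta$ acts trivially on homotopy groups, the Serre spectral
sequence shows that $\theta^*$ is unipotent. It commutes with $\sigma$. Hence
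$\sigma\theta^*-2^w$ is invertible on the other eigenspaces of $\sigma$. By the five
lemma, restriction from $\ab\times\N$ to $\N$ is an isomorphism in degrees $\leq n+1$.
The $k$-invariant has degree $k+2\leq n+1$, so it extends.

\

Recall that a one-connected space is \emph{coformal} if its rational differential
graded Lie algebra model is quasi-isomorphic to its homology.

\begin{Co}\label{coformal}
Every realizable space is coformal. A rational one-connected $n$-type is realizable
iff it is coformal. A one-connected $n$-type $X$ with finitely generated homotopy
groups is coformal iff $X[1/m]$ is realizable for some $m\geq1$.
\end{Co}

{\it Proof}. A differential graded Lie algebra over $\Q$ is formal if it has an
endomorphism which acts on $H_k$ as $2^k$ for all $k$ \cite[Main Theorem]{DH}. A graded
Lie algebra always has such an endomorphism. So $X$ is coformal iff $X_\Q$ has a
self-map acting on $\pi_{k+1}$ as $2^k$, and the first two assertions follow from
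Theorem \ref{selfmap}. In the finitely generated case such a self-map descends to some
$X[1/m]$. Enlarge $m$ so that it is divisible by $N_n$ and the homotopy groups of
$X[1/m]$ are torsion free, and apply the theorem again.

\

For example, no localization of $P_5\mathbb{CP}^2$ at a set of primes is realizable,
since its minimal Sullivan model has the cubic differential $dy=x^3$.

\subsection{Low dimensions}

\begin{Co}\label{low}
Every one-connected $3$-type is realizable. There are one-connected $4$-types which
are not realizable.
\end{Co}

{\it Proof}. A one-connected 3-type $X$ is determined by its $k$-invariant
$\kappa:\Gamma(\pi)\to\pi_3X$, where $\pi=\pi_2X$ and $\Gamma$ is Whitehead's quadratic
functor \cite{Wh}. Choose a connected 2-complex $Z$ with $H_1Z=\pi$ and $H_2Z=0$, and
put $\Phi_0(A)=P_3(K(A,1)\wedge Z)$. Then $\pi_2\Phi_0(A)=A\tp\pi$, and Whitehead's
exact sequence
$$\Gamma(A\tp\pi)\to\pi_3\Phi_0(A)\to\Lambda^2A\tp\pi$$
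shows that $\pi_3\Phi_0$ has degree $\leq2$. Since $\Sigma Z$ is a Moore space, one has
$\pi_3\Phi_0(\Z)=\Gamma(\pi)$, and the automorphism $-1$ of $\Z$ acts trivially on this
group. So for $u\in\pi_3\Phi_0(A)$ the function $f\mapsto\kappa(f_*u)$ on
$A^*=\Hom(A,\Z)$ is quadratic and even. We obtain a natural map
$$\pi_3\Phi_0(A)\to\Hom(\Gamma(A^*),\pi_3X),$$
which is $\kappa$ for $A=\Z$. Its target is pure of weight $2$. Pushing the
$k$-invariant of $\Phi_0$ forward along this map, we get a pure functor with value $X$
at $\Z$. Now apply Theorem \ref{spaces}.

For the second assertion let $p$ be an odd prime and put $X'=P_3(S^2\vee S^2)$. Choose a
homomorphism $\pi_4(S^2\vee S^2)\to\Z/p$ which is nonzero on a threefold iterated
Whitehead product, and let $y\in H^5(X';\Z/p)$ be the image of the $k$-invariant. Let
$x$ be the fundamental class of $K(\Z/p,2)$, let $\beta$ be the Bockstein, and let $X$ be
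the fibre of
$$z=y+x\cdot\beta x:X'\times K(\Z/p,2)\to K(\Z/p,5).$$
Suppose that $X$ is realizable. Then $\psi=\Phi(-1)$ is a self-map which acts as $-1$ on
$\pi_2$. By the choice of $y$ it acts as $-1$ on $\pi_4$, so $\psi^*z=-z$. Let $i$ be the
inclusion of the factor $K(\Z/p,2)$ in $P_3X$. The second component of $\psi i$ is $-1$.
The first one lifts to the 2-connected cover $K(\Z^3,3)$ of $X'$, which has no mod $p$
cohomology in degree $5$. Therefore $i^*\psi^*z=x\cdot\beta x=i^*z\neq0$, a contradiction.

\end{document}
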